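\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of Algebraic Unsolvability of the Problem of Absolute
Stability of Desynchronized Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kozyakin proved that no semialgebraic set lies between the set of absolutely
exponentially stable linear desynchronized systems and the set of absolutely
stable ones. This paper gives a short self-contained proof of his theorem. It
uses scalar multiples of two fixed matrices with entries $0$ and $1$, and the
fact that a nonzero polynomial in one variable has finitely many roots.
\end{abstract}

\section{Introduction}

When the components of a linear control system are updated at different
moments, its transition matrix changes from step to step, and stability
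becomes a property of all products of several matrices. For one matrix,
stability is decided by finitely many polynomial conditions on the entries.
Kozyakin \cite{Koz90,Koz13} showed that this fails already for two matrices of
dimension two; see also the accounts in \cite{Theys,Jungers} and the
generalization in \cite{Koz03}. His proof pairs a projector with a rotation
and damps both by a suitably chosen factor. This produces an algebraic curve
along which stability and instability alternate infinitely often. Instability
is checked by an asymptotic expansion, and the conclusion is drawn from
Whitney's theorem on finiteness of the number of connected components.

In this paper the count of components is replaced by a count of degree. We
exhibit a plane in which the boundary of the stability region contains an arc
of the curve $ma^{m}b=1$ for every $m\ge2$. A nonzero polynomial in $a,b$ of
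degree less than $m$ cannot vanish on such an arc, and the theorem follows.
The proof needs no trigonometry, no asymptotic expansion, and neither
Whitney's theorem nor elimination of quantifiers.

Two ideas are retained from \cite{Koz90,Koz13}: to restrict the problem to a
small family of matrices, and to shorten products by means of a factor of rank
one. The matrices used below are also known. Up to a change of basis, the
unweighted pair occurs in the work of Jungers and Blondel \cite{JB}. Dai,
Huang, Liu and Xiao \cite[Examples~1 and~5]{DHLX} computed the growth rate of
its weighted version and observed that the period of the fastest growing
product can be arbitrarily long; see \cite{Morris} for more general families
with matrices of rank one. What is added here is the degree argument that
derives Kozyakin's theorem from this example. No result of the cited works is
used in the proofs.

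\section{Statement of Problem}

Let $\mathfrak{A}=\{A_{1},\ldots,A_{M}\}$ be a class of real $N\times N$
matrices. As in \cite{Koz13}, we list the entries of these matrices and regard
$\mathfrak{A}$ as a point of the space
$\mathfrak{M}(M,N)=\mathbb{R}^{MN^{2}}$. The desynchronized system generated
by $\mathfrak{A}$ is
\begin{equation}\label{E:main}
x(n)=A(n)x(n-1),\quad A(n)\in\mathfrak{A}\quad(n=1,2,\ldots).
\end{equation}
Suppose that, with constants $c$ and $q>0$ independent of the sequence
$\{A(n)\}$,
\begin{equation}\label{E:estim}
\|A(n)A(n-1)\cdots A(1)\|\le cq^{n}\quad(n=1,2,\ldots),
\end{equation}
where $\|\cdot\|$ is an operator norm. The system \eqref{E:main} is
\emph{absolutely stable} if one can take $q=1$, and \emph{absolutely
exponentially stable} if one can take $q<1$. The classes with these properties
form the sets $S(M,N)$ and $E(M,N)$, respectively.

A subset of $\mathbb{R}^{L}$ is \emph{semialgebraic} if it is a finite union
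of sets of the form
\begin{equation}\label{E:sa}
\{u:\ p_{1}(u)>0,\ldots,p_{k}(u)>0,\ p_{k+1}(u)=\cdots=p_{k+l}(u)=0\},
\end{equation}
where the $p_{i}$ are polynomials with real coefficients. An algebraic
criterion of stability means a description of this kind for $S(M,N)$, for
$E(M,N)$, or for some set between them. Does such a description exist?

\section{Main Result}

\begin{theorem}[Kozyakin]\label{T:1}
For $M,N\ge2$, no set $U$ with $E(M,N)\subseteq U\subseteq S(M,N)$ is
semialgebraic.
\end{theorem}

The whole proof is contained in item~1 of the Appendix. It treats all
$M,N\ge2$ at once.

\section{Addendum}

Kozyakin \cite{Koz03} later passed from semialgebraic sets to sets definable
in o-minimal structures. The construction in the Appendix also yields a
statement of this strength. Call a set \emph{definable from} $U$ if it is
described by a finite formula built from polynomial equalities and
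inequalities, membership in $U$, logical connectives, and quantifiers over
real variables.

\begin{theorem}\label{T:2}
Let $M,N\ge2$ and $E(M,N)\subseteq U\subseteq S(M,N)$. Then the set
$\{2,3,4,\ldots\}$ is definable from $U$.
\end{theorem}

In an o-minimal expansion of the real field, every definable subset of the
line is, by definition, a finite union of points and intervals. So $U$ is not
definable in any such structure. Theorem~\ref{T:2} is proved in item~2 of the
Appendix and is not needed for Theorem~\ref{T:1}.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

1. \emph{Proof of Theorem~\ref{T:1}.} Let $e_{ij}$ be the $N\times N$ matrix
with $1$ in position $(i,j)$ and zeros elsewhere. For real $a,b$ put
\[
G=a(I+e_{12}),\qquad H=be_{21},\qquad
\mathfrak{A}(a,b)=\{G,H,\ldots,H\},
\]
where $H$ is listed $M-1$ times.\footnote{If distinct matrices are preferred,
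take $\{G,H,H/2,\ldots,H/(M-1)\}$. Its products are products of $G$ and $H$
multiplied by numbers from $(0,1]$, so it has the same stability properties.}
Thus, for $N=2$,
\[
G=\begin{pmatrix}a&a\\0&a\end{pmatrix},\qquad
H=\begin{pmatrix}0&0\\b&0\end{pmatrix}.
\]
Since $G^{k}=a^{k}(I+ke_{12})$, $e_{21}^{2}=0$ and
$e_{21}e_{12}e_{21}=e_{21}$, we have
\begin{equation}\label{E:A1}
HG^{k}H=\lambda_{k}H,\quad\text{where}\quad\lambda_{k}=ka^{k}b
\quad(k=0,1,\ldots).
\end{equation}
We first find points of the plane $(a,b)$ at which stability is lost, and then
show that no nonzero polynomial vanishes at all of them.

\begin{lemma}\label{L:1}
Let $m\ge2$ be an integer, and let
\begin{equation}\label{E:A2}
\frac{m-1}{m}\le a\le\frac{m}{m+1},\qquad b=\frac{1}{ma^{m}}.
\end{equation}
Then $\mathfrak{A}(ta,tb)\in E(M,N)$ for $0<t<1$, and
$\mathfrak{A}(ta,tb)\notin S(M,N)$ for $t>1$.
\end{lemma}

Proof. The difference
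$\lambda_{k+1}-\lambda_{k}=(k+1)a^{k}b\bigl(a-\frac{k}{k+1}\bigr)$ is
nonnegative for $k<m$ and nonpositive for $k\ge m$. Hence
$0\le\lambda_{k}\le\lambda_{m}=1$ for all $k$. Applying \eqref{E:A1} until at
most one factor $H$ remains, we bring any product of the matrices $G$ and $H$
to the form $G^{i}$ or $\alpha G^{i}HG^{j}$ with $i,j\ge0$ and
$0\le\alpha\le1$. The powers $G^{i}=a^{i}(I+ie_{12})$ are bounded because
$0<a<1$. So the norms of all products are bounded by one constant $c$.

A product of $n$ factors equal to $tG$ or $tH$ therefore has norm at most
$ct^{n}$, which gives the first assertion. The second follows from
$HG^{m}H=H$: for $t>1$ the products
$[(tH)(tG)^{m}]^{i}(tH)=t^{(m+1)i+1}H$ are unbounded as $i\to\infty$.
Lemma~\ref{L:1} is proved.

\medskip
Now suppose that $U$ is semialgebraic. The entries of $\mathfrak{A}(a,b)$ are
linear in $a,b$. Substituting them into the description of $U$, we represent
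\[
V=\{(a,b)\in\mathbb{R}^{2}:\ \mathfrak{A}(a,b)\in U\}
\]
as a finite union of sets of the form \eqref{E:sa}. Let
$p(a,b)=\sum p_{ij}a^{i}b^{j}$ be the product of those polynomials in this
representation which are not identically zero ($p=1$ if there are none). Then
$p$ is a nonzero polynomial. It vanishes on the boundary of $V$: near a point
where $p\ne0$, every polynomial of the representation has constant sign or is
identically zero, so membership in $V$ does not change.

Fix an integer $m\ge2$ greater than $d=\deg p$. By Lemma~\ref{L:1}, for every
point \eqref{E:A2} we have $(ta,tb)\in V$ if $0<t<1$ and $(ta,tb)\notin V$ if
$t>1$. So these points lie on the boundary of $V$, and the polynomial
\[
a^{md}\,p\Bigl(a,\frac{1}{ma^{m}}\Bigr)
=\sum_{0\le i,j\le d}\frac{p_{ij}}{m^{j}}\,a^{\,i+m(d-j)}
\]
in the variable $a$ vanishes on an interval. Hence its coefficients are zero.
But the exponents $i+m(d-j)$ are pairwise distinct, since $0\le i<m$ (this is
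the usual Kronecker substitution). Therefore all $p_{ij}$ are zero, a
contradiction. Theorem~\ref{T:1} is proved.

\bigskip
2. \emph{Proof of Theorem~\ref{T:2}.} Define $V$ from $U$ as above.
Consecutive arcs \eqref{E:A2} share an endpoint, so together they form the
graph of a continuous function $b=f(a)$ on $[\frac12,1)$. We claim that
\begin{equation}\label{E:A3}
f(a)=\sup\{b:\ (a,b)\in V\}.
\end{equation}
Let $b>f(a)$, and choose $m$ with $f(a)=1/(ma^{m})$. Then $\lambda_{m}>1$, the
products $(HG^{m})^{i}H=\lambda_{m}^{i}H$ are unbounded, and $(a,b)\notin V$.
On the other hand, for $a<t<1$, Lemma~\ref{L:1} applied at the point
$(a/t,f(a/t))$ gives $(a,tf(a/t))\in V$. Since $tf(a/t)\to f(a)$ as $t\to1$,
equality \eqref{E:A3} follows.

The function $f$ is differentiable inside each of the intervals in
\eqref{E:A2}. At $a=m/(m+1)$, $m\ge2$, its left and right derivatives are the
distinct numbers $-mf(a)/a$ and $-(m+1)f(a)/a$. Consequently,
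\[
\{2,3,4,\ldots\}=\Bigl\{\frac{a}{1-a}:\ \frac12<a<1,\
f\text{ is not differentiable at }a\Bigr\}.
\]
The supremum in \eqref{E:A3} and the $\varepsilon$--$\delta$ definition of
differentiability are expressed by formulas of the permitted kind, so this set
is definable from $U$. Theorem~\ref{T:2} is proved.

\begin{thebibliography}{9}

\bibitem{Koz90}
V.~S. Kozyakin, Algebraic unsolvability of problem of absolute stability of
desynchronized systems, \emph{Automat. Remote Control} 51 (1990), no.~6,
754--759.

\bibitem{Koz13}
V.~S. Kozyakin, Algebraic unsolvability of problem of absolute stability of
desynchronized systems revisited, arXiv:1301.5409 (2013).

\bibitem{Theys}
J.~Theys, \emph{Joint Spectral Radius: Theory and Approximations}, Ph.D.
thesis, Universit\'e catholique de Louvain, 2005.

\bibitem{Jungers}
R.~M. Jungers, \emph{The Joint Spectral Radius: Theory and Applications},
Springer, Berlin, 2009.

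\bibitem{Koz03}
V.~S. Kozyakin, Indefinability in o-minimal structures of finite sets of
matrices whose infinite products converge and are bounded or unbounded,
\emph{Automat. Remote Control} 64 (2003), no.~9, 1386--1400.

\bibitem{JB}
R.~M. Jungers and V.~D. Blondel, On the finiteness property for rational
matrices, \emph{Linear Algebra Appl.} 428 (2008), 2283--2295.

\bibitem{DHLX}
X.~Dai, Y.~Huang, J.~Liu and M.~Xiao, The finite-step realizability of the
joint spectral radius of a pair of $d\times d$ matrices one of which being
rank-one, \emph{Linear Algebra Appl.} 437 (2012), 1548--1561; arXiv:1106.0870.

\bibitem{Morris}
I.~D. Morris, Rank one matrices do not contribute to the failure of the
finiteness property, arXiv:1109.4648 (2011).

\end{thebibliography}

\end{document}
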